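\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\wt}{\mathrm{wt}}

\title{The Order Dimension of Noncrossing Partition Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the order of growth of the dimension of the lattice of noncrossing partitions of an $n$-element set: it lies between $3n/2-12$ and $2n-3$.  The dimension is thus linear in $n$, whereas that of the full partition lattice is quadratic.  It nevertheless exceeds the rank by a constant factor, whereas the dimension of the weak order on the symmetric group equals the rank of the group.  We also show that the dimension of the noncrossing partition lattice of any finite Coxeter group is within an absolute constant factor of its rank.  The leading constant is not determined.
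\end{abstract}
\maketitle

\section{Introduction}
  \label{sec:introduction}

\subsection{The Dimension of the Noncrossing Partition Lattice}
The \defn{order dimension} $\dim P$ of a finite poset $P$, introduced by B.~Dushnik and E.~Miller~\cite{DM}, is the least number of chains whose product contains $P$ as a subposet.  It has been studied for several lattices attached to the symmetric group $\mathfrak{S}_n$, with quite different outcomes.  B.~Ganter, P.~Nevermann, K.~Reuter and J.~Stahl proved that the dimension of the lattice of all set partitions grows quadratically in $n$~\cite{GNRS}.  S.~Flath proved that the weak order on $\mathfrak{S}_n$ has dimension $n-1$~\cite{Flath}, and N.~Reading showed that the dimension of the weak order equals the rank in every infinite family of finite Coxeter groups~\cite{Reading}.

We consider the same problem for G.~Kreweras' lattice $\NC_n$ of noncrossing partitions~\cite{Kreweras}.  This lattice contains a Boolean lattice of rank $n-1$, and each of its elements is a join of some of its $\binom{n}{2}$ atoms.  Hence
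\[
  n-1\leq\dim\NC_n\leq\binom{n}{2}.
\]
We know of no earlier treatment of this case, and of no better bounds.  The weak order and the partition lattice suggest opposite ends of this range.  Our main result shows that $\NC_n$ behaves like neither of them.

\begin{theorem}\label{thm:main}
  For $n\geq 4$ we have
  \[
    \frac{n(3n-5)}{2n+12}\leq\dim\NC_n\leq 2n-3.
  \]
  In particular $\dim\NC_n>3n/2-12$, and the dimension of $\NC_n$ exceeds its rank for all $n\geq 15$.
\end{theorem}

Theorem~\ref{thm:main} settles the order of growth.  It falls short of an asymptotic formula, since we have not been able to close the gap between the constants $3/2$ and $2$.

\subsection{Other Coxeter Groups}
Every finite Coxeter group $W$ has a lattice $\NC(W)$ of noncrossing partitions~\cite{Bessis,BW}, and $\NC_n$ is the case $W=\mathfrak{S}_n$.  Linear growth persists in this setting.

\begin{theorem}\label{thm:coxeter}
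  If $W$ is a finite Coxeter group of rank $r$, then $r\leq\dim\NC(W)\leq 15r$.  For $n\geq 4$ we have
  \[
    \frac{3n}{2}-12<\dim\NC(B_n)\leq 2n
    \qquad\text{and}\qquad
    \frac{3n}{2}-12<\dim\NC(D_n)\leq 4n-4.
  \]
\end{theorem}

\subsection{Outline of the Paper}
Section~\ref{sec:background} turns the computation of $\dim\NC_n$ into a covering problem for pairs of crossing chords.  We give an explicit covering in Section~\ref{sec:upper}.  In Section~\ref{sec:lower} we exhibit two families of crossings that compete for room in every covering, which completes the proof of Theorem~\ref{thm:main}.  Section~\ref{sec:coxeter} contains the proof of Theorem~\ref{thm:coxeter}.

\section{Noncrossing Partitions and Chords}
  \label{sec:background}

In this section, we fix our notation and describe the dimension of $\NC_n$ in terms of chords of a polygon.

\subsection{Order Dimension}
We use the definition in the following form.  The number $\dim P$ is the least $k$ for which there are order-preserving maps $H_1,\ldots,H_k\colon P\to\mathbb{R}$ such that, whenever $x\not\leq y$, we have $H_i(x)>H_i(y)$ for some $i$.  Dimension does not increase on passing to a subposet, it is subadditive on direct products, and a Boolean lattice of rank $r$ has dimension $r$.  See~\cite{Trotter} for these facts.

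\subsection{Chords}
Label the vertices of a regular $2n$-gon clockwise by $1,2,\ldots,2n$, and read the labels modulo $2n$.  We call the odd points \defn{black} and the even points \defn{white}.  A \defn{chord} is a set of two points of the same color, and it inherits this color.  Two chords \defn{cross} if their four endpoints are distinct and alternate around the polygon.  A \defn{crossing} is a pair $(e,f)$ consisting of a black chord $e$ and a white chord $f$ that cross.

A partition of the $n$ black points is \defn{noncrossing} if no chord inside one block crosses a chord inside another.  The lattice $\NC_n$ consists of these partitions, ordered by refinement.  A black chord $e$ defines the atom $\pi_e$, whose only block with more than one element is $e$.  A white chord $f$ defines the coatom $\kappa_f$, whose two blocks are the sets of black points on the two sides of $f$.  Clearly
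\begin{equation}\label{eq:cross}
  \pi_e\not\leq\kappa_f\quad\text{if and only if}\quad\text{$e$ crosses $f$}.
\end{equation}

\begin{lemma}\label{lem:separate}
  If $x,y\in\NC_n$ and $x\not\leq y$, then there is a crossing $(e,f)$ with $\pi_e\leq x$ and $y\leq\kappa_f$.
\end{lemma}
\begin{proof}
  Choose $e=\{u,v\}$ inside a block of $x$ such that $u$ and $v$ lie in different blocks of $y$.  Let $B$ be the block of $y$ that contains $u$.  Starting at $v$, let $b$ and $b'$ be the first points of $B$ in the counterclockwise and the clockwise direction, respectively.  (They coincide if $B=\{u\}$.)  Put $f=\{b+1,b'-1\}$.  This white chord separates $v$ from $B$, so it crosses $e$.  Since $y$ is noncrossing, the black points on the side of $v$ form a union of blocks of $y$.  Hence $y\leq\kappa_f$.
\end{proof}

\subsection{Sweeps}

\begin{definition}\label{def:sweep}
  A \defn{sweep} is a real function $h$ on the set of chords such that a black chord $e$ crosses a white chord $f$ whenever $h(e)>h(f)$.  The crossings $(e,f)$ with $h(e)>h(f)$ are \defn{covered} by $h$.
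\end{definition}

The next statement is an instance of the well-known description of order dimension by Ferrers relations~\cite{Cogis,GW}.  We include the proof, because its construction is needed again in Section~\ref{sec:coxeter}.

\begin{proposition}\label{prop:sweeps}
  The dimension of $\NC_n$ is the least number of sweeps that together cover all crossings.
\end{proposition}
\begin{proof}
  Let $H_1,\ldots,H_k$ be as in the definition of dimension.  Put $h_i(e)=H_i(\pi_e)$ for black chords $e$ and $h_i(f)=H_i(\kappa_f)$ for white chords $f$.  By~\eqref{eq:cross}, these functions are sweeps, and they cover all crossings.

  Conversely, a sweep $h$ defines an order-preserving map
  \begin{equation}\label{eq:extend}
    H(x)=\max\{h(e)\mid e\text{ is black and }\pi_e\leq x\},
  \end{equation}
  where the empty maximum is taken to be the least value of $h$.  If $\pi_e\leq\kappa_f$, then $e$ does not cross $f$, and so $h(e)\leq h(f)$.  Thus $H(\kappa_f)\leq h(f)$.  Now let $x\not\leq y$, and choose $(e,f)$ as in Lemma~\ref{lem:separate}.  If $h$ covers $(e,f)$, then
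  \[
    H(x)\geq h(e)>h(f)\geq H(\kappa_f)\geq H(y).
  \]
  A family of $k$ sweeps that covers all crossings therefore shows that $\dim\NC_n\leq k$.
\end{proof}

\begin{lemma}\label{lem:compatible}
  If a sweep covers both $(e,f)$ and $(e',f')$, then $e$ crosses $f'$ or $e'$ crosses $f$.
\end{lemma}
\begin{proof}
  Otherwise $h(f)<h(e)\leq h(f')<h(e')\leq h(f)$.
\end{proof}

\section{The Upper Bound}
  \label{sec:upper}

In this section, we construct sweeps by rotating a chord about one of its endpoints.

\begin{lemma}\label{lem:rotate}
  Let $b$ be a point and let $A=\{b+1,\ldots,b+m\}$, where $0<m<2n$.  There is a sweep $h_{b,A}$ that covers every crossing formed by two chords $\{b,d\}$ and $\{a,c\}$ with $c,d\in A$ and $a\notin A$.
\end{lemma}
\begin{proof}
  Define a function $g$ on chords as follows.  For a chord with the color of $b$, put $g=j$ if it has the form $\{b,b+j\}$ with $1\leq j\leq m$, and $g=0$ otherwise.  For a chord of the other color, put $g=i$ if it has the form $\{a,b+i\}$ with $1\leq i\leq m$ and $a\notin A$, and $g=2n$ otherwise.

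  Let $Y$ have the color of $b$, and let $X$ have the other color.  Then $g(Y)>g(X)$ holds if and only if $Y=\{b,b+j\}$ and $X=\{a,b+i\}$ with $1\leq i<j\leq m$ and $a\notin A$.  These are exactly the crossings in the statement.  We take $h_{b,A}=g$ if $b$ is black, and $h_{b,A}=-g$ if $b$ is white.
\end{proof}

\begin{example}
  Let $n=4$, $b=3$ and $A=\{4,\ldots,8\}$.  The black chords $\{3,5\}$ and $\{3,7\}$ have the values $2$ and $4$.  The white chords $\{2,4\}$, $\{2,6\}$ and $\{2,8\}$ have the values $1$, $3$ and $5$.  The sweep thus covers the crossing of $\{3,5\}$ with $\{2,4\}$, and those of $\{3,7\}$ with $\{2,4\}$ and $\{2,6\}$.
\end{example}

\begin{proposition}\label{prop:upper}
  For $n\geq 2$ we have $\dim\NC_n\leq 2n-3$.
\end{proposition}
\begin{proof}
  The two chords of a crossing can be written as $\{a,c\}$ and $\{b,d\}$ with $1\leq a<b<c<d\leq 2n$.  This crossing is covered by $h_{b,A}$ with $A=\{b+1,\ldots,2n\}$.  Since $2\leq b\leq 2n-2$, we use $2n-3$ sweeps in total, and Proposition~\ref{prop:sweeps} applies.
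\end{proof}

\section{The Lower Bound}
  \label{sec:lower}

Throughout this section we assume that $n\geq 4$.  We consider two families of crossings, of sizes about $2n^2$ and $n^2$, and we show that a sweep covers at most about $2n$ members of the two families together.

\subsection{Two Families of Crossings}
For a point $q$, we call $s_q=\{q-1,q+1\}$ a \defn{short} chord.  A chord with the color of $q$ crosses $s_q$ if and only if it contains $q$.

Let $S$ be the set of ordered pairs $(q,d)$ of distinct points of the same color.  We associate with $(q,d)$ the crossing formed by $s_q$ and $\{q,d\}$.

Let $T$ be the set of chords that are not short.  For $X=\{a,c\}\in T$, write $X+3=\{a+3,c+3\}$.  Both arcs between $a$ and $c$ have length at least four, so $X$ and $X+3$ cross.  They have different colors, and we associate their crossing with $X$.  We have
\begin{equation}\label{eq:total}
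  |S|+|T|=2n(n-1)+n(n-3)=n(3n-5).
\end{equation}

\begin{definition}
  For a sweep $h$, let $S(h)\subseteq S$ and $T(h)\subseteq T$ consist of the elements whose associated crossings are covered by $h$.  The \defn{weight} of $h$ is $\wt(h)=|S(h)|+|T(h)|$.
\end{definition}

We fix a sweep $h$ for the rest of this section.  We first show that nearly all of $S(h)$ comes from one white point and one black point.

\begin{lemma}\label{lem:stars}
  There are a white point $q$ and a black point $p$ such that the sets
  \[
    D=\{d\mid(q,d)\in S(h)\}\qquad\text{and}\qquad C=\{c\mid(p,c)\in S(h)\}
  \]
  satisfy $|S(h)|\leq|C|+|D|+4$.
\end{lemma}
\begin{proof}
  Regard the pairs of white points in $S(h)$ as the edges of a directed graph.  By Lemma~\ref{lem:compatible}, two edges $(u,d)$ and $(u',d')$ with $u\neq u'$ satisfy
  \begin{equation}\label{eq:edges}
    d=u'\qquad\text{or}\qquad d'=u.
  \end{equation}
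  We claim that there is a white point $q$ at which all but at most two edges start.

  Suppose that at least two edges start at some point $q$.  Given an edge $(u',d')$ with $u'\neq q$, there is an edge $(q,d)$ with $d\neq u'$, and so $d'=q$.  Two distinct edges ending at $q$ would violate~\eqref{eq:edges}.  Hence at most one edge does not start at $q$.

  Otherwise the $m$ edges start at $m$ distinct points.  By~\eqref{eq:edges}, any two of these points are joined by an edge.  Thus $\binom{m}{2}\leq m$, so $m\leq 3$, and the claim holds again.

  The same argument applies to the black points.
\end{proof}

\subsection{Directions}
The \defn{direction} of a chord $\{a,c\}$ is the residue of $a+c$ modulo $2n$.  This residue is even, so there are $n$ directions.  Chords with the same direction are parallel.  In particular they do not cross, whatever their colors, and they are disjoint unless they are equal.  If $X$ has direction $\delta$, then $X+3$ has direction $\delta+6$.

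Sorting by direction is the classical way to bound a family of pairwise intersecting chords.  The following lemma adapts it to crossings.  Let $T_\delta$ be the set of chords in $T(h)$ with direction $\delta$.

\begin{lemma}\label{lem:direction}
  For every direction $\delta$, all chords in $T_\delta$ have the same color, and $|T_\delta|\leq 2$.
\end{lemma}
\begin{proof}
  Let $X,X'\in T_\delta$ be distinct.  If they had different colors, then Lemma~\ref{lem:compatible} would force $X$ to cross $X'$, or $X+3$ to cross $X'+3$.  Both pairs are parallel, so this is impossible.

  We may choose integer representatives such that $X=\{a,c\}$ and $X'=\{a+k,c-k\}$ with
  \[
    a<a+k<c-k<c<a+2n.
  \]
  Here $k$ is the length of each of the two arcs between $X$ and $X'$, and it is even because the colors agree.  By Lemma~\ref{lem:compatible}, either $X$ crosses $X'+3$ or $X'$ crosses $X+3$.  If $k\geq 4$, then both endpoints of $X'+3$ lie strictly between $a$ and $c$, and both endpoints of $X'$ lie strictly between $a+3$ and $c+3$.  Neither pair crosses in this case, and we conclude that $k=2$.

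  If $T_\delta$ contained three chords, then the value of $k$ for the two outer chords would be the sum of the other two values, namely $4$.  Hence $|T_\delta|\leq 2$.
\end{proof}

\subsection{Blocked Directions}
Choose $p$, $q$, $C$ and $D$ as in Lemma~\ref{lem:stars}.  We now show that, up to a bounded error, each element of $C$ or $D$ costs one element of $T(h)$.

List the points clockwise starting at $q$.  Let $\overline{D}$ be the set of white points that lie weakly between the first and the last element of $D$ in this list; if $D$ is empty, then so is $\overline{D}$.  A black chord crosses $\{q,d\}$ if and only if $d$ lies between its two endpoints in the list.  We obtain the following property.
\begin{enumerate}
  \item[$(*)$] If a black chord crosses $\{q,d\}$ for all $d\in D$, then it crosses $\{q,d\}$ for all $d\in\overline{D}$.
\end{enumerate}
We define $\overline{C}$ in the same way, starting at $p$, and the analogue of $(*)$ holds for white chords.

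\begin{definition}
  A direction $\delta$ is \defn{blocked by $q$} if both $\delta$ and $\delta+6$ are directions of chords $\{q,d\}$ with $d\in\overline{D}$.  It is \defn{blocked by $p$} if both are directions of chords $\{p,c\}$ with $c\in\overline{C}$.
\end{definition}

The chords $\{q,d\}$ with $d\in\overline{D}$ have $|\overline{D}|$ distinct and consecutive directions.  Hence at least $|D|-3$ directions are blocked by $q$.  Similarly, at least $|C|-3$ directions are blocked by $p$.

\begin{lemma}\label{lem:blocked}
  Let $X\in T_\delta$, and let $(e,f)$ be the associated crossing.
  \begin{enumerate}[(i)]
    \item If $\delta$ is blocked by $q$, then $q\in f$.
    \item If $\delta$ is blocked by $p$, then $p\in e$.
  \end{enumerate}
  In either case $T_\delta=\{X\}$.
\end{lemma}
\begin{proof}
  By symmetry, it suffices to treat the case that $\delta$ is blocked by $q$.  The black chord $e$ is $X$ or $X+3$, so it has direction $\delta$ or $\delta+6$.  It is therefore parallel to $\{q,d\}$ for some $d\in\overline{D}$.  By $(*)$, there is $d\in D$ such that $e$ does not cross $\{q,d\}$.  Now Lemma~\ref{lem:compatible}, applied to $(e,f)$ and $(s_q,\{q,d\})$, shows that $f$ crosses $s_q$.  This means that $q\in f$.

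  Suppose that $X'\in T_\delta$ is different from $X$, and let $(e',f')$ be its crossing.  By Lemma~\ref{lem:direction}, the chords $X$ and $X'$ have the same color.  Thus $(f,f')$ is either $(X,X')$ or $(X+3,X'+3)$.  In both cases $f$ and $f'$ are distinct parallel chords, and they cannot both contain $q$.
\end{proof}

\begin{lemma}\label{lem:twice}
  At most two chords in $T(h)$ have a direction that is blocked by both $p$ and $q$.
\end{lemma}
\begin{proof}
  We may assume that some direction is blocked by both points.  Then there are $c\in\overline{C}$ and $d\in\overline{D}$ such that $\{p,c\}$ and $\{q,d\}$ are parallel, and so do not cross.  Using $(*)$ and its analogue, we find $c\in C$ and $d\in D$ such that $\{p,c\}$ and $\{q,d\}$ do not cross.  Lemma~\ref{lem:compatible}, applied to $(s_q,\{q,d\})$ and $(\{p,c\},s_p)$, now shows that $s_q$ crosses $s_p$.  Hence $p=q\pm 1$.  Since $2n\geq 8$, it follows that $p\neq q\pm 3$.

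  Let $X\in T(h)$ have a direction that is blocked by both points, and let $(e,f)$ be its crossing.  By Lemma~\ref{lem:blocked} we have $p\in e$ and $q\in f$.  If $X=f$, then $X$ contains the distinct points $q$ and $p-3$.  If $X=e$, then $X$ contains the distinct points $p$ and $q-3$.  There are thus at most two possibilities for $X$.
\end{proof}

\begin{proposition}\label{prop:weight}
  Every sweep has weight at most $2n+12$.
\end{proposition}
\begin{proof}
  For a direction $\delta$, let $j(\delta)\in\{0,1,2\}$ be the number of points among $p$ and $q$ that block it.  If $j(\delta)\leq 1$, then $|T_\delta|\leq 2-j(\delta)$ by Lemmas~\ref{lem:direction} and~\ref{lem:blocked}.  By Lemma~\ref{lem:twice}, the directions with $j(\delta)=2$ contribute at most two chords altogether.  Summing over the $n$ directions, we obtain
  \[
    |T(h)|\leq 2+\sum_{\delta}\bigl(2-j(\delta)\bigr)\leq 2+2n-(|C|-3)-(|D|-3).
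  \]
  Adding the inequality $|S(h)|\leq|C|+|D|+4$ from Lemma~\ref{lem:stars} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The upper bound is Proposition~\ref{prop:upper}.  If $k$ sweeps cover all crossings, then their weights add up to at least $|S|+|T|$.  By~\eqref{eq:total} and Proposition~\ref{prop:weight} we have $k(2n+12)\geq n(3n-5)$, and Proposition~\ref{prop:sweeps} yields the lower bound.  Finally,
  \[
    n(3n-5)-(3n/2-12)(2n+12)=n+144>0,
  \]
  and $n(3n-5)-(n-1)(2n+12)=n^2-15n+12$ is positive for $n\geq 15$.
\end{proof}

\begin{remark}\label{rem:sharp}
  Proposition~\ref{prop:weight} is sharp up to the additive constant.  Let $A=\{b+1,\ldots,b+2n-4\}$ and $h=h_{b,A}$.  Then $S(h)$ contains the $n-2$ pairs $(b,d)\in S$ with $d\in A$, and $T(h)$ contains the $n-3$ chords $X\in T$ with $b\in X+3$.  Hence $\wt(h)\geq 2n-5$.
\end{remark}

\section{Extension to Finite Coxeter Groups}
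  \label{sec:coxeter}

In this section, we recall the lattices $\NC(W)$ and adapt the construction of Section~\ref{sec:upper} to the other classical types.

\subsection{Noncrossing Partitions of a Coxeter Group}
Let $W$ be a finite Coxeter group of rank $r$.  The lattice $\NC(W)$ is the interval between the identity and a Coxeter element in the absolute order, and its isomorphism type does not depend on the Coxeter element.  We need the following standard facts; see~\cite{Armstrong}.
\begin{enumerate}[(a)]
  \item The atoms of $\NC(W)$ are the reflections of $W$, and every element is a join of atoms.
  \item If $W'$ is a standard parabolic subgroup, then $\NC(W')$ is isomorphic to an interval of $\NC(W)$.
  \item We have $\NC(W_1\times W_2)\cong\NC(W_1)\times\NC(W_2)$.
  \item The subwords of a reduced word for the Coxeter element form a Boolean subposet of rank $r$.
\end{enumerate}

\subsection{Type $B$}
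The lattice $\NC(B_n)$ is isomorphic to V.~Reiner's lattice of centrally symmetric noncrossing partitions, that is, to the subposet of $\NC_{2n}$ fixed by the half-turn~\cite{Reiner,Armstrong}.  The polygon of Section~\ref{sec:background} now has $4n$ vertices.

\begin{proposition}\label{prop:B}
  For $n\geq 2$ we have $\dim\NC(B_n)\leq 2n$.
\end{proposition}
\begin{proof}
  For each point $b$, let $A_b=\{b+1,\ldots,b+2n\}$ and $h_b=h_{b,A_b}$.  We claim that these $4n$ sweeps cover all crossings.  Write one chord of a crossing as $\{b,d\}$ with $d\in A_b$.  Write the other as $\{a,c\}$, where $c$ lies on the clockwise arc from $b$ to $d$.  If $a\notin A_b$, then $h_b$ covers the crossing.  Otherwise we have $b<c<d<a\leq b+2n$ for suitable representatives.  Then $A_c$ contains $a$ and $d$ but not $b$, so $h_c$ covers the crossing.

  Let $H_b$ be the map obtained from $h_b$ by~\eqref{eq:extend}.  By the proof of Proposition~\ref{prop:sweeps}, the maps $H_b$ embed $\NC_{2n}$ in a product of chains.  The half-turn preserves colors and carries $h_b$ to $h_{b+2n}$.  Hence $H_b$ and $H_{b+2n}$ agree on centrally symmetric partitions, and $H_1,\ldots,H_{2n}$ suffice for $\NC(B_n)$.
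\end{proof}

\subsection{Type $D$}
C.~Athanasiadis and V.~Reiner realized $\NC(D_n)$ as a set of partitions of $\{\pm 1,\ldots,\pm n\}$, ordered by refinement~\cite{AR}.  In their model, the labels $\pm 1,\ldots,\pm(n-1)$ are the vertices of a $(2n-2)$-gon, with $i$ opposite to $-i$, and the labels $\pm n$ are placed at its center.  We use three properties of these partitions.  They are invariant under negation, they do not have $\{n,-n\}$ as a block, and their restrictions to the vertices of the polygon are noncrossing.

\begin{proposition}\label{prop:D}
  For $n\geq 4$ we have $\dim\NC(D_n)\leq 4n-4$.
\end{proposition}
\begin{proof}
  For $x\in\NC(D_n)$, let $\bar{x}\in\NC(B_{n-1})$ be its restriction to the vertices of the polygon, and let $N(x)$ be the set of vertices in the block of $n$.  Both $\bar{x}$ and $N(x)$ are order-preserving in $x$.

  Conversely, suppose that $\bar{x}\leq\bar{y}$ and $N(x)\subseteq N(y)$.  Since $x$ and $y$ are invariant under negation, any two labels in a common block of $x$ lie in a common block of $y$, with the possible exception of the pair $n,-n$.  If these two labels lie in a common block of $x$, then this block also contains a vertex, and so they lie in a common block of $y$ as well.  Hence $x\leq y$.

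  We have embedded $\NC(D_n)$ in the product of $\NC(B_{n-1})$ and a Boolean lattice of rank $2n-2$.  The claim now follows from Proposition~\ref{prop:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
  The upper bounds in types $B$ and $D$ are Propositions~\ref{prop:B} and~\ref{prop:D}.  Both $B_n$ and $D_n$ have a standard parabolic subgroup of type $A_{n-1}$, so the lower bounds follow from (b) and Theorem~\ref{thm:main}.

  For arbitrary $W$, fact (d) gives $\dim\NC(W)\geq r$.  By (c), it suffices to prove the bound $15r$ for irreducible groups.  Types $A$, $B$ and $D$ are handled by Propositions~\ref{prop:upper}, \ref{prop:B} and~\ref{prop:D}.  For a dihedral group, $\NC(W)$ is an antichain with a least and a greatest element adjoined, which has dimension two.  Each remaining irreducible group has Coxeter number at most $30$, and therefore at most $15r$ reflections.  By (a), its lattice embeds in a Boolean lattice of rank at most $15r$.
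\end{proof}

\subsection{The Leading Constant}
By Remark~\ref{rem:sharp}, a better bound on the weight of a single sweep cannot improve the constant $3/2$ in Theorem~\ref{thm:main}.  The following question therefore needs a further idea.

\begin{question}
  Does $(\dim\NC_n)/n$ converge?  If so, which number in $[3/2,2]$ is its limit?
\end{question}

\end{document}
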